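\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}[lemma]
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\atw}{\mathrm{tw}_\alpha}
\newcommand{\classtw}{\mathbf{tw}^{\mathcal H}_\alpha}
\newcommand{\calc}{\mathcal C}
\newcommand{\calf}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{The Tree-Independence Trichotomy has a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{tree-independence number} of a graph $G$ is the least $k$ such that $G$ has a tree decomposition in which no bag contains $k+1$ pairwise non-adjacent vertices. The \emph{induced minors} of $G$ are the graphs that arise from it by deleting vertices and contracting edges.

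Chudnovsky, Codsi, E~S and Lokshtanov proved that $n$-vertex graphs with neither $K_{t,t}$ nor the wall $W_{t\times t}$ as an induced minor have tree-independence number $2^{O(\log^{1-\epsilon}n)}$, for some $\epsilon=\epsilon(t)>0$. They deduced that on every induced-minor-closed class this parameter grows sub-polynomially, roughly as $\sqrt n$, or linearly. We give a short proof of both results. Beyond textbook facts it uses only Korhonen's grid theorem for graphs of bounded degree and a theorem of K\"uhn and Osthus on average degree. It also shows that one can take $\epsilon=1/12$ for every $t$.
\end{abstract}

\section{Introduction}

A \emph{tree decomposition} of a graph $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that adjacent vertices share a bag and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which all bags can be given at most $k+1$ vertices. The \emph{tree-independence number} $\atw(G)$, introduced in~\cite{Yolov,DMS}, is the least $k$ for which all bags can be given independence number at most $k$. For a class $\mathcal H$, let $\classtw(n)$ be the largest value of $\atw$ on its members with at most $n$ vertices.

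Tree-independence does not increase when vertices are deleted or edges are contracted, that is, when we pass to an \emph{induced minor}. There are two basic reasons for it to be large. One is a large complete bipartite graph. The other is a large \emph{wall} $W_{t\times t}$. To obtain this graph from the grid on $\{0,\dots,2t-1\}\times\{0,\dots,t-1\}$, keep the edge between $(x,y-1)$ and $(x,y)$ only when $x\equiv y\pmod 2$, and then delete the two corners of degree one. Chudnovsky, Codsi, E~S and Lokshtanov showed that these two examples determine the growth of $\classtw$ up to sub-polynomial factors.

\begin{theorem}[\cite{CCEL}]\label{thm:trichotomy}
The following hold for every class $\mathcal H$ closed under induced minors.
\begin{enumerate}\setlength\itemsep{0pt}
\item If $\mathcal H$ omits both $K_{t,t}$ and $W_{t\times t}$ for some $t$, then $\classtw(n)\le 2^{O(\log^{1-\epsilon}n)}$ for some $\epsilon>0$.
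\item If $\mathcal H$ omits some $K_{t,t}$ and contains all walls, then $\classtw(n)$ is $\sqrt n$ up to poly-logarithmic factors.
\item If $\mathcal H$ contains every $K_{t,t}$, then $\classtw(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:trichotomy}. The lower bounds are immediate, and most of the difficulty is in the first item. Write $\calf_t$ for the class of graphs with no $K_{t,t}$ induced minor, and $\calc_t$ for the graphs in $\calf_t$ with no $W_{t\times t}$ induced minor. We prove the first item in the following form.

\begin{theorem}\label{thm:main}
For each positive integer $t$ there is a constant $c$ such that all $n$-vertex graphs $G\in\calc_t$ satisfy
\[
\atw(G)\ \le\ 2^{c\log^{11/12}n}.
\]
\end{theorem}

In~\cite{CCEL} the exponent of the logarithm depends on $t$. Our exponent comes from the bound in Korhonen's theorem~\cite{Korhonen}. If we use the recent polynomial bound of Hickingbotham, Illingworth, Micek and Walczak~\cite{HIMW} instead, the same proof gives $2^{O(\sqrt{\log n\log\log n})}$. A poly-logarithmic bound had been conjectured, but a counterexample has been announced~\cite{lower}.

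The upper bound in the second item falls out of the same tools, with the independence number $\alpha(G)$ in place of $n$ under the root.

\begin{theorem}\label{thm:biclique}
For each positive integer $t$ there is a constant $c$ such that all graphs $G\in\calf_t$ with $n\ge2$ vertices satisfy $\atw(G)\le c\sqrt{\alpha(G)}\,\log^2 n$.
\end{theorem}

\paragraph{Proof Overview.}
The only earlier proof that we know of is the original one, which builds on a series of papers. It needs the sub-polynomial treewidth bound for bounded clique number~\cite{CCFL}, the coarse tree decompositions derived from that bound~\cite{coarse}, a lemma on balls of bounded radius~\cite{CCK}, the description of complete bipartite induced minors in~\cite{CHS}, and the container theorems of~\cite{CEL}. It combines these by means of layered sets, barriers and a recursion over slim pairs. None of this is used here. We quote two results, Propositions~\ref{prop:korhonen} and~\ref{prop:KO}. The original proof also depends on both, on the second through its strengthening in~\cite{BBCD}.

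Let $G\in\calc_t$ and suppose that $\kappa=\atw(G)$ is large. We find an induced subgraph whose independence number is far smaller than that of $G$, but whose tree-independence is only moderately smaller. This cannot be repeated many times, which proves Theorem~\ref{thm:main}.

If there is no such subgraph, then repeated splitting gives a set $X$ such that $\alpha(X)$ is not much larger than $\kappa$, while the neighborhood of each component of $G-X$ has independence number much smaller than $\kappa$. We contract these components and draw independent random paths from a flow of low congestion. Excluding $K_{t,t}$ now has two effects. A constant fraction of the pairs of paths touch, so their union has large treewidth. On the other hand, a path is unlikely to visit a vertex of $X$ with $t$ neighbors on the other paths, and it follows that the union has small maximum degree. Korhonen's theorem then yields a wall.

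Several ingredients are adapted from earlier work, although we prove them in full. The flow comes from the duality and region-growing method of Leighton and Rao~\cite{LR}. Chudnovsky, E~S and Lokshtanov~\cite{CEL}, following Korchemna et al.~\cite{KLSSX}, carried this method over to tree-independence and sampled paths from the resulting flow. Lemmas~\ref{lem:regions} and~\ref{lem:routing} are a variant of their argument that needs no containers. Lemma~\ref{lem:touch} is the random embedding argument of Korhonen and Lokshtanov~\cite{KL}. The splitting procedure follows Frederickson's construction of $r$-divisions~\cite{Fred}, and trading a large drop in size against a moderate loss is also what produces the bounds in~\cite{CCFL,CCEL}. The new step is Theorem~\ref{thm:key}, together with its use in Lemma~\ref{lem:shrink}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects the quoted results and two standard lemmas. Section~\ref{sec:routing} constructs the random paths, and Section~\ref{sec:key} contains the sampling argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:biclique} and~\ref{thm:trichotomy} in Section~\ref{sec:biclique}.

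\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $t$ is a fixed positive integer, on which the constants in asymptotic notation may depend. Logarithms have base $2$. Graphs are finite and simple, and we identify a path with its vertex set. For a vertex set $Z$, we write $\alpha(Z)=\alpha(G[Z])$, we let $N(Z)$ be the set of vertices outside $Z$ with a neighbor in $Z$, and we put $N[Z]=Z\cup N(Z)$. Two sets \emph{touch} if they intersect or are joined by an edge. The function $\alpha$ is subadditive, and it is additive on sets that do not touch. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$.

\begin{proposition}[Korhonen~\cite{Korhonen}]\label{prop:korhonen}
A graph with maximum degree at most $\Delta$ and no $k\times k$ grid as an induced minor has treewidth $O(k^{10}+2^{\Delta^5})$.
\end{proposition}

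The $4t\times4t$ grid contains an induced subdivision of $W_{t\times t}$. Hence graphs in $\calc_t$ with maximum degree at most $\Delta$ have treewidth $O(2^{\Delta^5})$.

\begin{proposition}[K\"uhn and Osthus~\cite{KO}]\label{prop:KO}
For every graph $H$ and integer $s$ there is $d_0$ such that every graph of average degree at least $d_0$ contains $K_{s,s}$ as a subgraph or contains an induced subdivision of $H$.
\end{proposition}

Take $H=K_{t,t}$ and $s=t$, and put $d=d_0+1$. If $I$ and $J$ are independent sets in a graph $G\in\calf_t$, then $G[I\cup J]$ is bipartite, so any $K_{t,t}$ subgraph of it would be induced. Its average degree is therefore less than $d_0$, and
\begin{equation}\label{eq:sparse}
\bigl|\{(u,v)\in I\times J: u=v\text{ or }uv\in E(G)\}\bigr|\ \le\ d\cdot\max\{|I|,|J|\}.
\end{equation}

The next two lemmas are the usual links between tree decompositions and balanced separators, with size measured by $\alpha$; compare~\cite{DFGKM,CEL}.

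\begin{lemma}\label{lem:split}
For every graph $G$ and $Z\subseteq V(G)$ there is a separation $(A,B)$ of $G$ such that $\alpha(A\cap B)\le\atw(G)$ and both $\alpha(Z\setminus A)$ and $\alpha(Z\setminus B)$ are at most $\frac23\alpha(Z)$.
\end{lemma}
\begin{proof}
Give each connected set $C$ the weight $\alpha(C\cap Z)$. Any two connected sets of weight more than $\alpha(Z)/2$ touch. By the Helly property of subtrees, some bag $S$ of an optimal decomposition meets all of them. The components of $G-S$ then have weight at most $\alpha(Z)/2$ each and at most $\alpha(Z)$ in total. So they can be divided into two groups, each of total weight at most $\frac23\alpha(Z)$. Add $S$ to each group to obtain $A$ and $B$.
\end{proof}

\begin{lemma}\label{lem:terminals}
Let $w,k$ be positive integers and let $\atw(G)>w+k$. Then $G$ has a set $T$ of $w$ vertices such that, whenever $\alpha(S)\le k$, some component of $G-S$ contains at least $w-2k$ vertices of $T$.
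\end{lemma}
\begin{proof}
Suppose not. We show by induction on $|C|$ that if $C\subseteq V(G)$ and $\alpha(N(C))<w$, then $G[N[C]]$ has a tree decomposition in which all bags have independence number at most $w+k$ and some bag contains $N(C)$. The case $C=V(G)$ is a contradiction.

If $\alpha(N[C])<w$, use a single bag. Otherwise add vertices of $C$ to $N(C)$, one at a time, until the resulting set $Z$ has $\alpha(Z)=w$. Let $T\subseteq Z$ be independent of size $w$. By assumption there is a set $S$ with $\alpha(S)\le k$ such that each component $D$ of $G-S$ has fewer than $w-2k$ vertices of $T$. The set $T\setminus(D\cup S)$ then has more than $k$ vertices and does not touch $D$, so $\alpha(Z\cap D)<w-k$.

Every component $C'$ of $G[C\setminus(Z\cup S)]$ is smaller than $C$ and lies in some such $D$. Since $N(C')\subseteq S\cup(Z\cap D)$, we have $\alpha(N(C'))<w$. Apply induction to each $C'$, and join the bag containing $N(C')$ to a new bag $Z\cup(S\cap C)$.
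\end{proof}

\section{Large Tree-Independence gives Spread Routings.}\label{sec:routing}

Fix an integer $n\ge2$. From now on $G$ has at most $n$ vertices, and
\[
L:=\lceil\log 2n\rceil,\qquad \Lambda:=4000\,t^2L^2 .
\]
For a non-empty set $T\subseteq V(G)$ we use the following terms.
\begin{itemize}\setlength\itemsep{0pt}
\item[--] Suppose that each pair $(u,v)\in T\times T$ is assigned a probability distribution on the $u$--$v$ paths of $G$ together with the empty set. A \emph{sample} is obtained by choosing $(u,v)\in T\times T$ uniformly and then drawing from its distribution.
\item[--] The assignment is a \emph{routing} of $T$ if a sample is empty with probability at most $1/(6t^2)$.
\item[--] A routing is \emph{$\eps$-spread} if there is a random independent set $I$ such that a sample $P$ satisfies $\Pr[v\in P]\le\eps\Pr[v\in I]$ for every vertex $v$.
\end{itemize}
We construct spread routings by duality, starting on the dual side. For a function $\ell$ on vertices we write $\ell(Z)=\sum_{v\in Z}\ell(v)$.

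\begin{lemma}\label{lem:regions}
Let $k>0$, and let $\ell:V(G)\to[0,1]$ satisfy $\ell(I)\le1$ for all independent sets $I$. Then there is a set $S$ with $\alpha(S)\le k$ such that any two vertices in the same component of $G-S$ are joined by a path $P$ with $\ell(P)\le72L^2/k$.
\end{lemma}
\begin{proof}
Put $\rho=2/k$ and replace $\ell$ by $(\ell+1/n)/2$. The hypothesis still holds, now $\ell\ge2^{-L}$ everywhere, and it suffices to obtain $\ell(P)\le18L^2\rho$. Let $\mu(Z)$ be the maximum of $\ell(I)$ over independent sets $I\subseteq Z$. The set $S_0=\{v:\ell(v)>\rho\}$ has $\alpha(S_0)\le1/\rho$.

\begin{claim}
Let $H$ be an induced subgraph of $G-S_0$ and let $z\in V(H)$. There is a set $A\subseteq V(H)$ containing $z$ such that $\alpha(N_H(A))\le\mu(A)/\rho$ and each vertex of $A$ is joined to $z$ by a path $P$ with $\ell(P)\le9L^2\rho$.
\end{claim}
\begin{claimproof}
We work in $H$. Let $A_s$ be the set of vertices joined to $z$ by a path $P$ with $\ell(P)\le s$. Since $z\in A_\rho$, we have $2^{-L}\le\mu(A_s)\le1$ for $s\ge\rho$. Hence for some $r=\rho+9L\rho i$ with $i\in\{0,\dots,L-1\}$, the set $U=A_{r+9L\rho}$ satisfies $\mu(U)\le2\mu(A_r)$.

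Cover $U$ by the $L$ sets $U_\lambda=\{u\in U:\lambda/2\le\ell(u)\le\lambda\}$, where $\lambda=1,\frac12,\dots,2^{1-L}$. A vertex of $U_\lambda$ that touches $U_\lambda\cap N(A_s)$ lies in $A_{s+2\lambda}$. So for fixed $s$, no two of the sets $U_\lambda\cap N(A_{s+2\lambda j})$ with $j\in\mathbb Z$ touch, and
\[
\sum_{j\in\mathbb Z}\alpha\bigl(U_\lambda\cap N(A_{s+2\lambda j})\bigr)\ \le\ \alpha(U_\lambda)\ \le\ \frac{2\mu(U)}{\lambda}.
\]
Integrating over $s\in[0,2\lambda)$ gives $\int_{\mathbb R}\alpha(U_\lambda\cap N(A_s))\,ds\le4\mu(U)$. For $s\le r+8L\rho$ we have $N(A_s)\subseteq A_{s+\rho}\subseteq U$, so summing over $\lambda$ gives
\[
\int_r^{r+8L\rho}\alpha(N(A_s))\,ds\ \le\ 4L\mu(U)\ \le\ 8L\mu(A_r).
\]
Thus some $s\in[r,r+8L\rho]$ has $\alpha(N(A_s))\le\mu(A_r)/\rho\le\mu(A_s)/\rho$. As $s\le9L^2\rho$, we can take $A=A_s$.
\end{claimproof}

Start with $H=G-S_0$ and $S=S_0$. While $H$ has a vertex, take $A$ from the claim, add $N_H(A)$ to $S$, and delete $N_H[A]$ from $H$. The sets $A$ partition $V(G)\setminus S$ and no two of them touch. So each component of $G-S$ lies in one of them, which gives the paths. Moreover $\sum_A\mu(A)\le\mu(V(G))\le1$, and therefore $\alpha(S)\le2/\rho=k$.
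\end{proof}

\begin{lemma}\label{lem:routing}
If $\kappa=\atw(G)\ge1$, then some set $T$ of at most $\kappa$ vertices has a $(\Lambda/\kappa)$-spread routing.
\end{lemma}
\begin{proof}
Put $\eps=\Lambda/\kappa$ and $k=\lfloor\kappa/(26t^2)\rfloor$. If $k=0$, then $\eps\ge1$ and a single vertex serves as $T$, $P$ and $I$. Otherwise $k\ge\kappa/(52t^2)$, so $72L^2/k\le\eps$. Take $T$ from Lemma~\ref{lem:terminals} with $w=24t^2k$.

Let $\ell\ge0$ be a non-zero function on $V(G)$, and let $I$ be an independent set maximizing $\ell(I)$. Apply Lemma~\ref{lem:regions} to $\ell/\ell(I)$. By the choice of $T$, there are $w-2k$ vertices of $T$ any two of which are joined by a path $P$ with $\ell(P)\le\eps\,\ell(I)$. Assign such a path to each of these pairs and the empty set to the other pairs. The latter make up a fraction at most $4k/w=1/(6t^2)$ of $T\times T$, so we have a routing, and its sample $P$ satisfies
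\[
\E\,\ell(P)-\eps\,\E\,\ell(I)\ \le\ 0 .
\]
The left side is linear in $\ell$, which we may restrict to the simplex $\ell(V(G))=1$. It is also affine in the pair consisting of the routing and the distribution of $I$, and these pairs form a polytope. By the minimax theorem, one pair satisfies the inequality for all $\ell$ at once. Taking $\ell$ to be the indicator of each vertex in turn shows that its routing is $\eps$-spread.
\end{proof}

The remaining two lemmas bound the probability that samples touch, from above and from below.

\begin{lemma}\label{lem:avoid}
Let $P,Q$ be independent samples of an $\eps$-spread routing in $G\in\calf_t$, and let $Z\subseteq V(G)$. Then
\[
\E|P\cap Z|\le\eps\,\alpha(Z)\qquad\text{and}\qquad\Pr[P\cap Z\text{ touches }Q\cap Z]\le d\,\eps^2\alpha(Z).
\]
\end{lemma}
\begin{proof}
Let $I$ and $J$ be independent copies of the random set in the definition of spread. Then $\E|P\cap Z|\le\eps\,\E|I\cap Z|\le\eps\,\alpha(Z)$. For the second bound, sum $\Pr[u\in P,\,v\in Q]\le\eps^2\Pr[u\in I,\,v\in J]$ over all equal or adjacent $u,v\in Z$, and apply~\eqref{eq:sparse} to $I\cap Z$ and $J\cap Z$.
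\end{proof}

\begin{lemma}\label{lem:touch}
Two independent samples of a routing in $G\in\calf_t$ touch with probability at least $1/(9t^4)$.
\end{lemma}
\begin{proof}
Suppose that this fails for a routing of $T$. Obtain $F$ from $K_{t,t}$ by replacing each edge $a_ib_j$ with a path $a_ip_{ij}q_{ij}b_j$. Map the vertices of $F$ to $T$ uniformly and independently. Then, independently for each of the $3t^2$ edges of $F$, draw a set from the distribution assigned to the images of its ends, taken in a fixed order. Each set is a sample, and disjoint edges receive independent samples. Since
\[
\frac{3t^2}{6t^2}+\binom{3t^2}{2}\frac1{9t^4}\ <\ 1,
\]
there is an outcome in which every edge receives a path, and paths of disjoint edges do not touch.

Let $A_i$ be the union of the paths of the edges at $a_i$, and define $B_j$ likewise for $b_j$. These $2t$ sets are connected and no two of them touch. The path of $p_{ij}q_{ij}$ meets $A_i$ and $B_j$. Let $M_{ij}$ be a minimal subpath of it that touches both. By minimality $M_{ij}$ is disjoint from $A_i\cup B_j$, and it touches no other set $A_{i'}$, $B_{j'}$ or $M_{i'j'}$. So the sets $A_i\cup\bigcup_jM_{ij}$ and the sets $B_j$ can be contracted to an induced $K_{t,t}$, a contradiction.
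\end{proof}

\section{Graphs in $\calc_t$ admit no Fine Divisions.}\label{sec:key}

For this section and the next, let $\Delta\ge t$, $g$ and $h$ be positive integers such that every graph in $\calc_t$ with maximum degree at most $3\Delta$ has treewidth less than $g$, and
\begin{equation}\label{eq:parameters}
h\ \ge\ \max\{\Lambda,\ d,\ 60t^4\Delta g\},\qquad h^{\Delta-1}\ \ge\ n .
\end{equation}
Their values are chosen at the end of Section~\ref{sec:main}.

\begin{theorem}\label{thm:key}
Let $m\ge h$ be an integer, let $G\in\calc_t$, and suppose that $\kappa=\atw(G)\ge m^{4t+4}$. Then $G$ has a set $T$ of at most $\kappa$ vertices with the following property. For every $X\supseteq T$ with $\alpha(X)\le m\kappa$, the graph $G-X$ has a component $C$ with $\alpha(N(C))>\kappa/h^3$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:routing}, some set $T$ of at most $\kappa$ vertices has an $\eps$-spread routing, where $\eps=h/\kappa$. Suppose that $X$ violates the conclusion. Contract each component of $G-X$ to a vertex. Call the resulting graph $G'$, and let $Y$ be the set of new vertices. Then $G'\in\calc_t$ and $G'[X]=G[X]$. The set $Y$ is independent, and $\alpha(N(y))\le\kappa/h^3$ for all $y\in Y$.

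We turn the routing into a routing of $T$ in $G'$ by replacing each $u$--$v$ path $P$ with a shortest $u$--$v$ path $Q$ in $G'[(P\cap X)\cup Y]$. Being shortest, $Q$ is induced and contains at most three neighbors of any vertex of $Y$. Since its ends lie in $X$, we have $|Q\cap Y|\le|Q\cap X|$, and $Q$ touches a vertex $y\in Y$ only if it meets $N(y)$. Since $Q\cap X\subseteq P$, the bounds of Lemma~\ref{lem:avoid} hold for the new routing whenever $Z\subseteq X$.

Let $Q_1,\dots,Q_h$ be independent samples of the new routing, and let $U$ be their union.

\begin{claim}
With probability at least $1-4/h$, the graph $G'[U]$ has maximum degree at most $3\Delta$ and each of its vertices lies on at most $\Delta$ of the paths $Q_i$.
\end{claim}
\begin{claimproof}
Put $Y_i=Y\cap\bigcup_{j\ne i}Q_j$. Each of the following events has probability at most $1/h$.
\begin{enumerate}
\item \emph{Some $y\in Y$ touches at least $\Delta$ of the paths.} One path touches a given $y$ with probability at most $\eps\kappa/h^3=h^{-2}$. So the event has probability at most $n\binom h\Delta h^{-2\Delta}\le nh^{-\Delta}$.

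\item \emph{$Q_i\cap X$ touches $Q_j\cap X$ for some $i\ne j$.} This has probability at most $h^2d\,\eps^2m\kappa\le m^6/\kappa$.

\item \emph{$|U\cap Y|>m^4$.} We have $\E|U\cap Y|\le h\,\eps\,m\kappa\le m^3$, and Markov's inequality applies.

\item \emph{For some $i$, we have $|Y_i|\le m^4$ and a vertex of $Q_i\cap X$ has at least $t$ neighbors in $Y_i$.} Fix $i$, and condition on an outcome of the other paths with $|Y_i|\le m^4$. Let $Z\subseteq X$ consist of the vertices with at least $t$ neighbors in $Y_i$. As $G'$ has no induced $K_{t,t}$, the common neighborhood of any $t$ vertices of $Y$ has independence number less than $t$. Hence $\alpha(Z)\le tm^{4t}$, and $Q_i$ meets $Z$ with probability at most $\eps\,tm^{4t}$. Summing over $i$ gives at most $m^{4t+3}/\kappa$.
\end{enumerate}
Suppose that none of these events occurs. A vertex of $U\cap Y$ touches fewer than $\Delta$ paths and has at most three neighbors on each. A vertex of $U\cap X$ lies on a single path $Q_i$. It has at most two neighbors on $Q_i$, fewer than $t$ in $Y_i$, and no others in $U$. Its degree is thus at most $t+1\le3\Delta$.
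\end{claimproof}

Let $\Gamma$ be the graph on the indices $i$ with $Q_i\ne\emptyset$, where two indices are adjacent if their paths touch. When the event in the claim occurs, $G'[U]$ has a tree decomposition with bags of size at most $g$. Replace each bag by the indices of the paths that meet it. This gives a tree decomposition of $\Gamma$ with bags of size at most $\Delta g$, so $\Gamma$ has at most $h\Delta g$ edges. By Lemma~\ref{lem:touch} applied to $G'$,
\[
\frac1{9t^4}\binom h2\ \le\ \E|E(\Gamma)|\ \le\ h\Delta g+\frac4h\binom h2\ \le\ 3h\Delta g .
\]
Thus $h-1\le54t^4\Delta g$, contrary to~\eqref{eq:parameters}.
\end{proof}

\section{Proof of the Sub-Polynomial Bound.}\label{sec:main}

We now try to build a set $X$ of the kind that Theorem~\ref{thm:key} forbids. The attempt can only fail because a small part of $G$ has large tree-independence.

\begin{lemma}\label{lem:shrink}
Let $q\ge2h^3$ be a power of two, let $G\in\calc_t$, and suppose that $\kappa=\atw(G)\ge q^{32(t+1)}$. Then $G$ has an induced subgraph $H$ with
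\[
\alpha(H)\le\frac{\alpha(G)}q\qquad\text{and}\qquad\atw(H)\ge\frac{\kappa}{6h^3}.
\]
\end{lemma}
\begin{proof}
Write $q=2^a$, and put $b=4a$ and $m=4^b=q^8$. Since $a\ge3$,
\begin{equation}\label{eq:rounds}
(b+1)(2/3)^b\ \le\ (4a+1)5^{-a}\ \le\ 1/q .
\end{equation}
Take $T$ from Theorem~\ref{thm:key}. Deleting $X=V(G)$ leaves no component, so that theorem implies $\alpha(G)>m\kappa\ge6q\kappa$.

We maintain a set $X$ and a list of vertex sets, called \emph{regions}, such that each vertex outside $X$ lies in exactly one region and has all its neighbors in that region. Initially $X=T$ and the only region is $V(G)$. To \emph{split a region $R$ along $Z\subseteq R$}, apply Lemma~\ref{lem:split} to $G[R]$ and $Z$, replace $R$ by $A$ and $B$, and add $A\cap B$ to $X$. This preserves the invariant and does not change the intersection of $X$ with any other region. In a \emph{round}, every current region is split once.

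First perform $b$ rounds in which each region $R$ is split along $R$. If a region has independence number $x$, its two parts have independence number at most $\frac23x+\kappa$. Also, $\alpha(R\cap X)$ grows by at most $\kappa$ from a region to its parts. By~\eqref{eq:rounds}, each region now satisfies
\[
\alpha(R)\ \le\ (2/3)^b\alpha(G)+3\kappa\ \le\ \frac{\alpha(G)}{2q}+\frac{\alpha(G)}{2q}
\qquad\text{and}\qquad
\alpha(R\cap X)\ \le\ (b+1)\kappa .
\]
Among the subgraphs induced by these regions, let $H$ have the largest tree-independence number, say $\kappa'$. Then $\alpha(H)\le\alpha(G)/q$, and it remains to bound $\kappa'$ from below.

Perform $b$ further rounds in which each region $R$ is split along $R\cap X$. All separators now have independence number at most $\kappa'$. So if $\alpha(R\cap X)=x$ before a split, the corresponding value for each part is at most $\frac23x+\kappa'$. At the end each region satisfies
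\[
\alpha(R\cap X)\ \le\ (2/3)^b(b+1)\kappa+3\kappa'\ \le\ \frac{\kappa}{2h^3}+3\kappa' .
\]
There were $m-1$ splits in all, so $\alpha(X)\le|T|+(m-1)\kappa\le m\kappa$. By the choice of $T$, some component $C$ of $G-X$ has $\alpha(N(C))>\kappa/h^3$. By the invariant, $N(C)\subseteq R\cap X$ for some region $R$. Comparing the two bounds gives $\kappa'>\kappa/(6h^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge2$. Starting from $G$, apply Lemma~\ref{lem:shrink} for as long as the current graph has tree-independence number at least $q^{32(t+1)}$, keeping $n$, $h$ and $q$ fixed. Each step leaves a non-empty graph and divides the independence number by at least $q$. So there are at most $\log n/\log q$ steps, and
\[
\atw(G)\ \le\ q^{32(t+1)}\,(6h^3)^{\log n/\log q}.
\]
Let $q$ be the least power of two that is at least $2h^3\cdot2^{\sqrt{\log n\log h}}$. Then
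\begin{equation}\label{eq:final}
\log\atw(G)\ =\ O\bigl(\log h+\sqrt{\log n\log h}\bigr).
\end{equation}

It remains to choose the parameters of Section~\ref{sec:key}. Let $\Delta=t+\lceil\log^{1/6}n\rceil$. Proposition~\ref{prop:korhonen} allows $g=O(2^{(3\Delta)^5})$, and we have $\Lambda=O(\Delta^{12})$ and $(\Delta-1)^6\ge\log n$. So~\eqref{eq:parameters} holds with $h=2^{c'\Delta^5}$ for a large enough integer $c'=c'(t)$. Now $\log h=O(\log^{5/6}n)$, and~\eqref{eq:final} gives $\log\atw(G)=O(\log^{11/12}n)$.
\end{proof}

\begin{remark}
By~\cite[Theorem~1.6]{HIMW}, for each planar graph $H$ there is a constant $c_H$ such that graphs of maximum degree $\Delta$ with no $H$ induced minor have treewidth at most $\Delta^{c_H}$. With this in place of Proposition~\ref{prop:korhonen}, we can satisfy~\eqref{eq:parameters} with $\Delta=t+\lceil\log n\rceil$ and $h=\Delta^{O(1)}$. Then~\eqref{eq:final} gives $\atw(G)\le2^{O(\sqrt{\log n\log\log n})}$ for $G\in\calc_t$ and $n\ge3$.
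\end{remark}

\section{Excluding only a Biclique.}\label{sec:biclique}

The square-root bound follows by comparing the two estimates of Section~\ref{sec:routing}.

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
Let $\kappa=\atw(G)$ and take two independent samples of the routing from Lemma~\ref{lem:routing}. By Lemma~\ref{lem:touch} they touch with probability at least $1/(9t^4)$. By Lemma~\ref{lem:avoid} with $Z=V(G)$, this probability is at most $d(\Lambda/\kappa)^2\alpha(G)$. Hence $\kappa\le3t^2\Lambda\sqrt{d\,\alpha(G)}$, and $\Lambda=O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
In the first item $\mathcal H\subseteq\calc_t$, and in the second $\mathcal H\subseteq\calf_t$. So the three upper bounds follow from Theorem~\ref{thm:main}, from Theorem~\ref{thm:biclique}, and from $\atw(G)\le|V(G)|$. For the lower bounds, note that a bipartite graph $G$ has $\atw(G)\ge\tw(G)/2$, since each bag has at least half of its vertices in one color class. The graphs $W_{s\times s}$ and $K_{s,s}$ are bipartite and have treewidth $\Omega(s)$. They have at most $2s^2$ and $2s$ vertices respectively, which gives $\Omega(\sqrt n)$ in the second item and $\Omega(n)$ in the third.
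\end{proof}

\section{Conclusion}

The excluded wall enters the proof only through the number $g$, that is, through the treewidth of the members of $\calc_t$ with small maximum degree. Even if $h$ were constant, the recursion of Section~\ref{sec:main} would give no better bound than $2^{O(\sqrt{\log n})}$. We do not know whether that bound holds for $\calc_t$.

\paragraph{AI Disclosure.}
The proofs and the text of this paper were produced by Claude (Anthropic). They have not been checked by a human referee.

\end{document}
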